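# Calabi–Yau OrbiKleinfolds: a Short Proof of Unobstructedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of Ran's theorem that Calabi–Yau weak orbiKleinfolds nonsingular in codimension 2 have unobstructed deformations. An obstruction class is a component of an exact form on the regular locus, and it extends to a Kähler resolution. These two facts force it to vanish.*

&nbsp;

Ran [R] extended the Bogomolov–Tian–Todorov theorem to Calabi–Yau spaces, nonsingular in codimension 2, that are locally finite quotients of certain isolated hypersurface singularities. His proof dualizes the obstruction group, applies a $T^2$-injecting criterion, and shows that the spectral sequence of reflexive forms degenerates in a range of degrees. The last step rests on orbifold Hodge theory and on his earlier work on Kleinfolds.

Later unobstructedness theorems are due to Namikawa [N], Gross [Gr], Friedman–Laza [FL], Imagi [I] and Friedman [F]. The principle that the obstructions of a Calabi–Yau space are detected locally appears for threefolds in [Gr, Theorem 2.2]. The argument closest to ours is Friedman's, for isolated Du Bois complete intersection singularities with $H^1(\mathcal O_X)=0$. It combines Hodge theory on a resolution, dual to that used below, with a vanishing theorem of Steenbrink, base change, duality and $T^1$-lifting. The singularities of an orbiKleinfold, however, need be neither isolated nor complete intersections.

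We show that the original computation of Tian [Ti] and Todorov [To], performed on the regular locus, already suffices. We express it in terms of closed forms, as Goto [Go] does. The main observation is that an obstruction which vanishes locally on $X$ extends to a resolution, where Deligne's degeneration theorem applies to it. No duality, $T^1$- or $T^2$-criterion, or Hodge theory of singular spaces is needed. The passage to the regular locus is Schlessinger's [S], as it is in [R], and we include its proof.

We first recall the terminology of [R].

**Definition 1.** An isolated hypersurface singularity is *weakly Kleinian* if

1. its general surface section is a Du Val singularity;
2. it carries a $\mathbb C^*$-action with positive weights;
3. it has a resolution whose exceptional components are smooth divisors with $H^{p,q}=0$ for $p\ne q$.

*Remark.* By (1), such a singularity is the total space of a deformation of a rational singularity over a smooth base, so it is rational by Elkik's theorem [E]. Consequently, holomorphic forms of top degree on its regular locus extend to a resolution, and so are square-integrable near the singular point. We make no other use of (1)–(3).

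**Definition 2.** A *weak orbiKleinfold* is an analytic variety with local models $V/G$ of the following kind. The singularities of $V$, if any, are weakly Kleinian, the group $G$ is finite, and no $g\in G$ has an eigenspace of codimension exactly 1 in the Zariski tangent space at any of its fixed points. A weak orbiKleinfold $X$ is *Calabi–Yau* if it is compact, irreducible and Cohen–Macaulay, has $\omega_X\cong\mathcal O_X$, and has a resolution by a Kähler manifold.

**Theorem 3** (Ran). *If $X$ is a Calabi–Yau weak orbiKleinfold whose singular locus has codimension at least 3, then the deformations of $X$ are unobstructed.*

*Remark.* The proof allows $V$ to have arbitrary isolated rational hypersurface singularities. In particular it does not need the "goodness" condition invoked in the proof of [R, Proposition 6].

*Proof of theorem.* Put $n=\dim X$. Let $j:U\to X$ be the inclusion of the regular locus, $\Theta$ the tangent sheaf of $U$, and $\omega$ a generator of $\omega_X$. Contraction with $\omega$ identifies $\Theta$ with $\Omega_U^{n-1}$. We must lift every deformation of $X$ over an Artin local $\mathbb C$-algebra $A$ along every small extension

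$$0\to I\to A'\to A\to 0,\qquad \mathfrak m_{A'}I=0,\quad I\cong\mathbb C .$$

We use Scheja's theorem [BS, II.3] in the following form. If $Z$ is a Cohen–Macaulay complex space and $i:Z^\circ\to Z$ is the complement of a closed analytic subset of codimension at least 3, then

$$i_*\mathcal O_{Z^\circ}=\mathcal O_Z,\qquad R^1i_*\mathcal O_{Z^\circ}=0. \tag{1}$$

**Lemma 4** (Schlessinger). *For such $Z$, restriction is an equivalence from deformations of $Z$ over $A$ to deformations of $Z^\circ$ over $A$.*

*Proof.* Let $\mathcal B$ be the structure sheaf of a deformation of $Z^\circ$. For a finite $A$-module $M$, the sheaf $\mathcal B\otimes_AM$ is a successive extension of copies of $\mathcal O_{Z^\circ}$. By (1), the functor $M\mapsto i_*(\mathcal B\otimes_AM)$ is exact, so it equals $M\mapsto (i_*\mathcal B)\otimes_AM$. Thus $i_*\mathcal B$ is $A$-flat with reduction $\mathcal O_Z$.

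Locally, embed $Z$ in an open set $D\subset\mathbb C^N$ and lift the coordinates to $i_*\mathcal B$. This gives a map $\mathcal O_D\otimes A\to i_*\mathcal B$, which is onto because it is so modulo $\mathfrak m_A$. Its target is coherent, being a successive extension of copies of $\mathcal O_Z$. Hence $i_*\mathcal B$ defines a deformation of $Z$. Conversely, (1) and induction on the length of $A$ show that any deformation of $Z$ is recovered in this way from its restriction. ∎

It therefore suffices to lift a given deformation $U_A$ of $U$. We first do so locally on $X$.

**Lemma 5.** (i) *The sheaf $R^1j_*\Theta$ has finite support.*

(ii) *Each $x\in X$ has a neighborhood $W$ such that the restriction of $U_A$ to $W\cap U$ lifts to $A'$.*

*Proof.* Only singular points $x$ matter, so we may assume $n\geq3$. Take a chart $q:V\to W=V/G$ at $x$. We may assume that $G$ acts faithfully and fixes the point $p$ over $x$, and that $V$ is irreducible and smooth away from $p$. No $g\neq1$ fixes a divisor pointwise, since at a general point of that divisor it would have an eigenspace of codimension 1. So $q$ is unramified in codimension 1. By purity of the branch locus, $V^\circ=q^{-1}(W\cap U)$ is an unramified $G$-covering of $W\cap U$. Its complement has codimension at least 3, so (1) and Lemma 4 apply to $i:V^\circ\to V$.

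(i) On $W$ we have $R^1j_*\Theta=(q_*R^1i_*\Theta_{V^\circ})^G$. By (1) this vanishes away from $x$, because $\Theta_V$ is locally free away from $p$. As $X$ is compact, the support is finite.

(ii) Pull $U_A$ back to $V^\circ$. By Lemma 4 the result extends to a $G$-equivariant deformation $V_A$ of $V$. Embed the germ $(V,p)$ equivariantly in a linear representation $\mathbb C^{n+1}$ of $G$. By averaging, choose its equation $F_0$ to transform by a character $\chi$.

Averaging again, lift the coordinates equivariantly to $V_A$. This gives an equivariant surjection $\mathbb C\{z\}\otimes A\to\mathcal O_{V_A,p}$. By flatness and Nakayama's lemma, its kernel contains a lift $F$ of $F_0$ and is generated by any such lift. Replace $F$ by its $\chi$-component.

Now apply a $\mathbb C$-linear section of $A'\to A$ to the coefficients of $F$. We obtain a lift $F'\in\mathbb C\{z\}\otimes A'$ that still transforms by $\chi$. After shrinking $V$, the hypersurface $F'=0$ is an equivariant deformation lifting $V_A$. Restrict it to $V^\circ$ and divide by the free action of $G$. ∎

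Next we recall the Kodaira–Spencer description of the obstruction. Deformations of $U$ over $A$ correspond to gauge classes of smooth $\Theta$-valued $(0,1)$-forms $\varphi$, with coefficients in $\mathfrak m_A$, satisfying

$$R(\varphi):=\bar\partial\varphi-\tfrac12[\varphi,\varphi]=0.$$

(See [M, Theorem V.55]. Compactness is not needed. The sheaf of smooth gauge transformations has trivial $H^1$ by partitions of unity, and it acts locally transitively on solutions by the Dolbeault lemma. The stabilizer of $0$ is $\exp(\Theta\otimes\mathfrak m_A)$, whose $H^1$ classifies deformations.)

Let $\varphi$ represent $U_A$, and let $\varphi'$ be any lift of this form to $A'$. Then $R(\varphi')$ has coefficients in $I\cong\mathbb C$ and is $\bar\partial$-closed. Its class

$$o\in H^2(U,\Theta)$$

vanishes exactly when $U_A$ lifts, and the same holds over each open subset of $U$. By Lemma 5(ii), the image of $o$ in $H^0(X,R^2j_*\Theta)$ is zero. By Lemma 5(i), $H^1(X,R^1j_*\Theta)=0$. The Leray spectral sequence therefore gives

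$$o\in\operatorname{im}\big(H^2(X,j_*\Theta)\to H^2(U,\Theta)\big). \tag{2}$$

Let $\pi:Y\to X$ be a Kähler resolution. After further blow-ups with smooth centers, which keep $Y$ Kähler, we may assume that $E=\pi^{-1}(X\setminus U)$ is a simple normal crossing divisor. The following statement contains all the Hodge theory we need.

**Proposition 6.** (i) *For $k=n-1$ and $k=n$, local sections of $j_*\Omega^k_U$ pull back to holomorphic forms on $Y$.*

(ii) *A smooth $d$-exact form of type $(n,1)$ on $U$ is $\bar\partial$-exact.*

(iii) *Let $\eta=\eta^{n,1}+\eta^{n-1,2}$ be a smooth $d$-exact form on $U$. If the class $[\eta^{n-1,2}]\in H^2(U,\Omega^{n-1}_U)$ comes from $H^2(X,j_*\Omega_U^{n-1})$, then it is zero.*

Granting this, we finish the proof of the theorem. For a form $\varphi$ as above, not necessarily with $R(\varphi)=0$, and for $f\in1+C^\infty(U)\otimes\mathfrak m_A$, put

$$\sigma(\varphi,f)=f\,e^{\varphi\lrcorner}\,\omega .$$

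Choose local coordinates with $\omega=dz_1\wedge\dots\wedge dz_n$. Write $\varphi=\sum\varphi_k\partial_k$, $R(\varphi)=\sum R_k\partial_k$ and $\theta_k=dz_k+\varphi_k$. Then $\sigma=f\,\theta_1\wedge\dots\wedge\theta_n$, and

$$R_k=\bar\partial\varphi_k-\sum_l\varphi_l\wedge\partial_l\varphi_k,\qquad d\theta_k=R_k+\sum_l\theta_l\wedge\partial_l\varphi_k .$$

With the $(0,1)$-form $\gamma=\bar\partial f-\sum_k\partial_k(f\varphi_k)$, the Leibniz rule gives

$$d\sigma=\gamma\wedge\theta_1\wedge\dots\wedge\theta_n+f\sum_k(-1)^{k-1}R_k\wedge\theta_1\wedge\dots\wedge\widehat{\theta_k}\wedge\dots\wedge\theta_n .$$

Suppose that $\sigma(\varphi,f)$ is closed, and apply this formula to an arbitrary lift $(\varphi',f')$ to $A'$. The $\theta'_k$ and $d\bar z_k$ form a basis of the 1-forms, so $\gamma'$ and $R(\varphi')$ have coefficients in $I$. Since $\mathfrak m_{A'}I=0$, the formula becomes

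$$d\sigma(\varphi',f')=\gamma'\wedge\omega+R(\varphi')\lrcorner\,\omega. \tag{3}$$

The two terms on the right have types $(n,1)$ and $(n-1,2)$. We use (3) twice.

First, *whenever $R(\varphi)=0$, there is an $f$ for which $\sigma(\varphi,f)$ is closed.* We argue by induction on the length of the base, starting with $f=1$ over $\mathbb C$. Let $R(\varphi')=0$ over $A'$, and let $f'$ lift a function that works over $A$. Then (3) is an exact form of type $(n,1)$. By Proposition 6(ii) it equals $\bar\partial(g\omega)=d(g\omega)$ for some $g\in C^\infty(U)\otimes I$. Hence $\sigma(\varphi',f'-g)=\sigma(\varphi',f')-g\omega$ is closed.

Second, choose such an $f$ for the form $\varphi$ representing $U_A$, and take any lift $(\varphi',f')$. Then (3) is an exact form whose $(n-1,2)$-component represents $o\lrcorner\,\omega$. By (2) and Proposition 6(iii), $o=0$. Thus $U_A$ lifts, and Theorem 3 follows. ∎

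*Proof of Proposition 6.* (i) In a chart $q:V\to W$, the form $q^*\omega$ is locally square-integrable, by the remark after Definition 1. Since $q$ is finite and $\pi$ is bimeromorphic, the same is true of $\omega$ on $X$ and of $\pi^*\omega$ on $Y$. Hence $\pi^*\omega$ extends holomorphically across $E$. As $j_*\Omega^n_U=\mathcal O_X\,\omega$, this settles the case $k=n$.

For $k=n-1$ we use vector fields, an idea found in [GKK]. A local section of $j_*\Omega_U^{n-1}$ has the form $v\lrcorner\,\omega$, where $v$ is a derivation of $j_*\mathcal O_U=\mathcal O_X$. In a local embedding, $v$ extends to an ambient vector field preserving the ideal of $X$. It therefore has a local flow $\Phi_t$ on $X$, which preserves $U$. For a small open set $W\subset X$ and a small disc $\Delta$, consider

$$\Psi:\pi^{-1}(W)\times\Delta\to X,\qquad \Psi(y,t)=\Phi_t(\pi(y)).$$

Each $\Phi_t$ is a local isomorphism, so $\pi^{-1}\circ\Psi$ is a meromorphic map to $Y$. Its source is smooth, so it is holomorphic outside a set of codimension at least 2. Pulling back $\pi^*\omega$ by this map and applying Hartogs' theorem, we see that $\Psi^*\omega$ extends holomorphically to $\pi^{-1}(W)\times\Delta$. Contracting with $\partial/\partial t$ and restricting to $t=0$ gives the required extension of $\pi^*(v\lrcorner\,\omega)$.

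(ii) and (iii). Put $Y^\circ=Y\setminus E$. We use two standard results.

* *Deligne's theorem* ([D, 3.2.13]; for the Kähler case see [LRW, Theorem 0.4]). For a compact Kähler manifold $Y$ with a simple normal crossing divisor $E$, the spectral sequence $H^l(Y,\Omega_Y^k(\log E))\Rightarrow H^{k+l}(Y^\circ,\mathbb C)$ degenerates at $E_1$. Equivalently, all the maps $\mathbb H^m(Y,\Omega_Y^{\ge k}(\log E))\to H^m(Y^\circ,\mathbb C)$ are injective.
* For a proper modification of $n$-dimensional manifolds, such as $Y^\circ\to U$, the map $\pi^*:H^l(U,\Omega^k)\to H^l(Y^\circ,\Omega^k)$ is injective, because push-forward of currents is a left inverse. For $k=n$ it is bijective, because $R\pi_*\Omega^n_{Y^\circ}=\Omega^n_U$ (Grauert–Riemenschneider; see [Ta]).

Restriction to $Y^\circ$ gives a commutative diagram with exact rows:

$$\begin{array}{ccccc}
H^1(Y,\Omega^n(\log E))&\longrightarrow&\mathbb H^{n+1}(Y,\Omega^{\ge n-1}(\log E))&\longrightarrow&H^2(Y,\Omega^{n-1}(\log E))\\[2pt]
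\downarrow a&&\downarrow b&&\downarrow c\\[2pt]
H^1(Y^\circ,\Omega^n)&\longrightarrow&\mathbb H^{n+1}(Y^\circ,\Omega^{\ge n-1})&\longrightarrow&H^2(Y^\circ,\Omega^{n-1}).
\end{array}$$

By Deligne's theorem, the upper right arrow is onto, and the first two groups of the upper row inject into $H^{n+1}(Y^\circ,\mathbb C)$.

Let $k=n-1$ or $n$. By (i), if a class in $H^l(U,\Omega^k)$ comes from $H^l(X,j_*\Omega_U^k)$, then its pull-back to $Y^\circ$ comes from $H^l(Y,\Omega^k_Y)$, and hence from $H^l(Y,\Omega^k_Y(\log E))$. This applies to every class in $H^1(U,\Omega^n)\cong H^1(Y^\circ,\Omega^n)$, since $R^1j_*\Omega^n_U\cong R^1j_*\mathcal O_U=0$ by (1). So $a$ is onto.

For (ii), let $\eta$ be exact of type $(n,1)$, and write the Dolbeault class of $\pi^*\eta$ as $a(\xi)$. The image of $\xi$ in $H^{n+1}(Y^\circ,\mathbb C)$ is the de Rham class of $\pi^*\eta$, which is zero. So $\xi=0$, and $\eta$ is $\bar\partial$-exact by the injectivity of $\pi^*$.

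For (iii), the closed form $\pi^*\eta$ defines a class in $\mathbb H^{n+1}(Y^\circ,\Omega^{\ge n-1})$. By the hypothesis and (i), its image $\pi^*[\eta^{n-1,2}]$ lies in the image of $c$. Since $a$ and the upper right arrow are onto, the class of $\pi^*\eta$ equals $b(\xi)$ for some $\xi$. Again $\xi$ maps to zero in $H^{n+1}(Y^\circ,\mathbb C)$, so $\xi=0$. Hence $\pi^*[\eta^{n-1,2}]=0$, and therefore $[\eta^{n-1,2}]=0$. ∎

*Remark.* The charts $V/G$ were used only to prove Lemma 5 and to extend $\pi^*\omega$. The argument thus applies to any compact irreducible Cohen–Macaulay space with canonical singularities in codimension at least 3, trivial dualizing sheaf and a Kähler resolution. Such a space has unobstructed deformations provided that they lift locally and $H^1(X,R^1j_*\Theta)=0$.
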